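# Supercritical sharpness without FKG, and the SINR percolation threshold of Cox processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Grimmett–Marstrand theorem for finitely dependent percolation on $\mathbb Z^d$. It assumes no positive association, no lattice symmetry and no representation by independent variables. We apply it to Cox processes in a large class of finitely dependent environments, and on the planar Poisson–Voronoi and Poisson–Delaunay street systems. For all these processes and every integrable path loss, the critical intensity of the SINR graph equals that of the Gilbert graph. For the two street systems we also prove that the Gilbert transition is sharp on both sides.

## 1. Introduction

### 1.1 The problem and previous results

Let $\Lambda$ be a stationary atomless random measure on $\mathbb R^d$, $d\ge2$, with finite intensity. Let $X^\lambda$ be the Cox process directed by $\lambda\Lambda$, coupled to have independent increments in $\lambda$ given $\Lambda$. The Gilbert graph joins points at distance less than $r$, and its critical intensity is $\lambda_c=\lambda_c(r)$. The SINR graph joins $x,y\in X^\lambda$ if
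$$\ell(|x-y|)>\tau\Big(N_0+\gamma\sum_{w\in X^\lambda\setminus\{x,y\}}\ell(|w-y|)\Big)$$
and the same holds with $x$ and $y$ exchanged. We assume that $\ell:(0,\infty)\to[0,\infty)$ is continuous and nonincreasing, with
$$\ell(0+)>\tau N_0>0,\qquad \int_1^\infty s^{d-1}\ell(s)\,ds<\infty .$$
The singular law $\ell(s)=s^{-\alpha}$, $\alpha>d$, is allowed. At $\gamma=0$ we get the Gilbert graph of radius $r_B=\min\{s:\ell(s)\le\tau N_0\}$.

The basic question is whether interference moves the threshold: if $\lambda>\lambda_c(r_B)$, does the SINR graph percolate for some $\gamma>0$? The best results known to me are the following.

- For Poisson processes and bounded $\ell$ the answer is yes. This is due to Dousse et al. [DF] for $d=2$ and to Jahnel and Tóbiás [JT] for $d\ge3$.
- For Cox processes, Tóbiás [T] and later [JT] prove percolation when $\lambda$ or $r_B$ is large. If $\ell$ has unbounded support, they need finite dependence and exponential moments. For such $\ell$ on Voronoi and Delaunay streets, [T] leaves open whether percolation occurs for any $\lambda$ and $\gamma>0$.
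- Hirsch, Jahnel and Muirhead [HJM] prove subcritical sharpness of the Gilbert graph for a class of bounded, finite-range environments. They leave the Delaunay street system open.

What is missing is control of the whole supercritical phase. For Bernoulli percolation this is the theorem of Grimmett and Marstrand [GM]. Supercritical sharpness was recently proved on all transitive graphs in [DE]. The versions for dependent models in [DG, DS, S] use lattice symmetries and the FKG inequality, which generally fails for Cox processes. Results without FKG, such as [MRV, RC], concern specific models.

### 1.2 Results

On $\mathbb Z^d$ we use the sup-distance. We write $B_n(x)$ for balls, $B_n=B_n(0)$, and $A^{+k}$ for the $k$-neighbourhood of $A$.

A *percolation process* $\omega$ is a translation-invariant random set of edges (pairs of vertices). We write $\omega|_V$ for its edges with both ends in $V$.

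- It is *$b$-dependent* if its edges have length at most $b$, and the edges meeting $A$ are independent of those meeting $A'$ whenever $\operatorname{dist}(A,A')>b$. It is *finitely dependent* if this holds for some $b$.
- It is *deletion tolerant* if $\mathbb P(e\notin\omega\mid\omega\setminus\{e\})\ge\pi$ for all $e$ and some $\pi\in(0,1)$.

Let $\omega^\varepsilon=\omega\cup\zeta_\varepsilon$, where $\zeta_\varepsilon$ is independent Bernoulli($\varepsilon$) percolation on nearest-neighbour edges, coupled increasingly in $\varepsilon$.

For $\psi\subset\psi'$, the *local uniqueness event* $\mathcal U_n(\psi,\psi')$ requires that:

1. some $\psi$-path joins $B_n$ to $B_{5n}^c$;
2. any two vertices of $B_{2n}$ that are joined to $B_{4n}^c$ in $\psi$ are joined to each other in $\psi'|_{B_{5n}}$.

**Theorem 1.** *Let $d\ge2$. Let $\omega$ be a finitely dependent, deletion tolerant percolation process that has an infinite cluster with positive probability. For every $0<\varepsilon<\varepsilon'<1$:*

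*(a) In $\omega^\varepsilon$, with $\mathcal C_0$ the cluster of the origin, there are $C,c>0$ such that*
$$\mathbb P(n\le|\mathcal C_0|<\infty)\le Ce^{-cn^{(d-1)/d}},\quad \mathbb P(n\le\operatorname{diam}\mathcal C_0<\infty)\le Ce^{-cn},\quad \mathbb P(B_n\not\leftrightarrow\infty)\le Ce^{-cn^{d-1}}.$$

*(b) $\mathbb P(\mathcal U_n(\omega^\varepsilon,\omega^{\varepsilon'}))\to1$.*

*(c) $\omega^\varepsilon$ percolates in $\mathbb Z^2\times[-k,k]^{d-2}$ for some $k$.*

For Cox processes, rescale space so that $r=2d$, and call $Q_z=z+[0,1)^d$ a *cell*. For a point set $X$, let $\omega(X)$ contain $\{z,z'\}$ if a Gilbert edge joins $Q_z$ to $Q_{z'}$. Points in the same or face-adjacent cells are neighbours, so paths of $\omega(X)$ correspond to Gilbert paths. Put $\omega_\lambda=\omega(X^\lambda)$.

We treat two classes of environments.

**(I)** $\Lambda$ is finitely dependent and *sprinklable*: for all $0<\lambda<\lambda'$ there is $c>0$ with
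$$\mathbb P\big(X^{\lambda'}\cap Q_0\ne\emptyset\mid X^\lambda,\ X^{\lambda'}\setminus Q_0\big)\ge c\quad\text{a.s.}$$
This includes every finitely dependent $\Lambda$ with $\Lambda(Q_0)$ bounded away from $0$. It also includes all shot-noise fields with compactly supported kernel, and all Poisson processes modulated by a Boolean model of fixed radius (Section 5).

**(II)** $d=2$ and $\Lambda$ is the length measure on the edges of a Poisson–Voronoi or Poisson–Delaunay tessellation. Here $0<\lambda_c<\infty$ by [HJC].

**Theorem 2.** *Let $\Lambda$ be of class (I) or (II).*

*(a) If $\lambda_c<\lambda<\lambda'$, then $\mathbb P(\mathcal U_n(\omega_\lambda,\omega_{\lambda'}))\to1$. In particular, the Gilbert graph percolates in a slab for every $\lambda>\lambda_c$.*

*(b) In class (II), if $\lambda>\lambda_c$, large rectangles of any fixed shape are crossed with probability tending to $1$. If $\lambda<\lambda_c$, the disk of radius $n$ is joined to distance $2n$ with probability at most $Ce^{-cn}$.*

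**Theorem 3.** *Let $\Lambda$ be of class (I) or (II). If $\lambda>\lambda_c(r_B)$, the SINR graph percolates almost surely for all sufficiently small $\gamma>0$. If $\lambda<\lambda_c(r_B)$, it percolates for no $\gamma$.*

Theorem 3 answers the question of [T] for street systems, with the exact threshold. In class (I) it needs only a first moment. Theorem 2(b) gives the exponential decay left open in [HJM]. Nothing is claimed at $\lambda_c$ itself, or for general stabilizing environments.

**Method and credit.** The main new idea is Lemma 2.2, a square-root trick in which subadditivity of an expected number of exits replaces FKG. Its differential inequality is the computation of Duminil-Copin and Tassion [DT]; see also [CMT]. Section 3 adapts the midpoint, seed and contact scheme of [DE] to dependent processes. Section 4 adapts the merging argument of Benjamini and Tassion [BT], as used in [S], with a bridging step that covers $d=2$. Section 6 is an interpolation in the style of [AG, DG], based on deterministic estimates for the two tessellations. Section 7 uses a recursion of the type in [G].

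Constants $C,c$ may change from line to line.

## 2. A square-root trick without FKG

Let $\omega$ be $b$-dependent. For finite $V\supset B_m$, let $\mathrm{Ex}_m(V)$ be the number of $v\in V$ within distance $b$ of $V^c$ that are joined to $B_m$ in $\omega|_V$. In place of deletion tolerance and percolation, the proofs use only
$$\inf_V\ \mathbb E\,\mathrm{Ex}_m(V)\to\infty\quad\text{as }m\to\infty. \tag{Ex}$$

**Lemma 2.1.** *The hypotheses of Theorem 1 imply (Ex).*

*Proof.* If all edges from the counted vertices to $V^c$ are absent, then $B_m\not\leftrightarrow\infty$. Conditioning on $\omega|_V$ and using Jensen's inequality gives
$$\mathbb P(B_m\not\leftrightarrow\infty)\ge\pi^{|B_b|\,\mathbb E\,\mathrm{Ex}_m(V)}.$$
The left side tends to $0$ by ergodicity. ∎

Let $U$ be finite and let $(\xi_v)_{v\in U}$ be i.i.d. Bernoulli($q$), independent of $\omega$. Define a directed graph $\Gamma_U$ on $\mathbb Z^d$ with two kinds of arrows:

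- arrows in both directions along each edge of $\omega|_U$;
- an arrow from $v$ to every vertex of $B_{2b}(v)$, whenever $v\in U$ and $\xi_v=1$.

Write $S\to D$ if a directed path, possibly trivial, leads from $S$ to $D$.

**Lemma 2.2.** *Assume (Ex). For all $q,\delta\in(0,1)$ there is $m$ with the following property. Let $U\supset B_m(x)$ be finite. Suppose every vertex of $U$ within distance $b$ of $U^c$ lies in $(D_1\cup D_2)^{+2b}$. Then*
$$\max_{i=1,2}\mathbb P\big(B_{m+b}(x)\to D_i\big)\ge1-\delta .$$

*Proof.* Put $S=B_{m+b}(x)$. We may assume that $S$ meets neither $D_1$ nor $D_2$. For $W$ disjoint from $S$, let $V_W=U\setminus W^{+b}$, which contains $B_m(x)$. Define
$$\varphi(W)=\mathbb E\,\#\{v\in V_W\cap W^{+2b}:\ v\leftrightarrow B_m(x)\text{ in }\omega|_{V_W}\},\qquad \Phi_i=\inf_{W\supset D_i,\ W\cap S=\emptyset}\varphi(W).$$

Take such sets $W_1\supset D_1$ and $W_2\supset D_2$, and let $V=V_{W_1}\cap V_{W_2}$. A vertex of $V$ within distance $b$ of $V^c$ is within distance $b$ of $U^c$ or of some $W_i^{+b}$. In either case it lies in $W_1^{+2b}\cup W_2^{+2b}$. Hence
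$$\varphi(W_1)+\varphi(W_2)\ge\mathbb E\,\mathrm{Ex}_m(V-x).$$
By (Ex), for large $m$ some $i$ satisfies $e^{-q\Phi_i}\le\delta$.

Let $f(s)=\mathbb P(S\not\to D_i)$ when the $\xi_v$ have parameter $s$. Let $\mathcal W=\{v:v\to D_i\}$. It takes finitely many values, since $D_i\subset\mathcal W\subset D_i\cup U$. The event $\{\mathcal W=W\}$ is determined by $\xi$ and the edges of $\omega$ meeting $W$. It is therefore independent of $\omega|_{V_W}$.

If $\mathcal W=W$ is disjoint from $S$, then $\xi_v$ is pivotal for $\{S\to D_i\}$ at every $v$ counted in $\varphi(W)$. Russo's formula gives
$$-f'(s)\ge\sum_{W\cap S=\emptyset}\mathbb P(\mathcal W=W)\varphi(W)\ge\Phi_if(s).$$
Thus $f(q)\le e^{-q\Phi_i}\le\delta$. ∎

## 3. Finite clusters

We use the following elementary coupling.

**Splitting.** Let $(F_i)$ be sets of at most $M$ nearest-neighbour edges, with each edge in at most $M$ of the sets. Then there are i.i.d. Bernoulli variables $\xi_i$ of parameter $(\varepsilon/M)^M$ such that $\xi_i=1$ implies $F_i\subset\zeta_\varepsilon$. To see this, give each pair $(e,i)$ with $e\in F_i$ its own Bernoulli($\varepsilon/M$) variable.

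For finite $A$, let $p(A)$ be the largest number of lines in one coordinate direction that meet $A$. Let $\omega_A^\varepsilon$ consist of the edges of $\omega$ with both ends outside $A^{+2b}$ and the edges of $\zeta_\varepsilon$ with both ends outside $A$.

**Lemma 3.1.** *Assume (Ex). For all $\varepsilon,\beta>0$ there is $c>0$ such that, for every finite $A$ and every integer $0\le t\le c\,p(A)$,*
$$\mathbb P\big(\text{at least $t$ vertices of }A^{+3b}\text{ lie in infinite clusters of }\omega^\varepsilon_A\big)\ge e^{-\beta t}.$$

*Proof.* Let $H=\mathbb Z^d\setminus A$ and $T=A^{+3b}\setminus A$. Let $S_x(j)$ be the ball of radius $j$ about $x$ in the nearest-neighbour graph of $H$.

*Constants.* Choose $\delta>0$ with $1-3\delta\ge e^{-\beta}$. The process $\zeta_\varepsilon$ contains two independent copies of $\zeta_{\varepsilon/2}$.

Splitting the first copy gives i.i.d. Bernoulli($q$) variables $\xi_v$, $v\notin A^{+2b}$, such that $\xi_v=1$ opens all nearest-neighbour edges of $B_{2b}(v)\subset H$. Take $m$ from Lemma 2.2 and put $a=d(m+b)$.

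Splitting the second copy gives i.i.d. Bernoulli($q'$) variables $\sigma_x$, $x\in H$, such that $\sigma_x=1$ opens all nearest-neighbour edges of $S_x(a+1)$. Choose $k$ with $(1-q')^k\le\delta$, and put $c=1/(k+1)$. None of these constants depends on $A$.

*Midpoints.* Take $R$ with $A^{+3b}\subset B_R$. For a deterministic set $K$ with $B_R^c\subset K\subset H$, put
$$U=U(K)=\mathbb Z^d\setminus(A^{+2b}\cup K^{+b}),\qquad D_1=K,\qquad D_2=T\setminus K.$$
A vertex of $U$ within distance $b$ of $U^c$ lies in $K^{+2b}$ or in $D_2$. Say that $x\in H$ has *type $i$* if $\mathbb P(S_x(a)\to D_i\text{ in }\Gamma_U)\ge1-\delta$.

Every $x\in H$ has a type. This is clear if $S_x(a)$ meets $K\cup T$. Otherwise $S_x(a)$ contains no neighbour of $A$, so it is a full $\ell^1$-ball and contains $B_{m+b}(x)$. Then $B_m(x)\subset U$, and Lemma 2.2 applies.

Fix $p(A)$ parallel lines meeting $A$. On each, keep the half-line after its last point in $A$. These half-lines are disjoint, start in $T$, and eventually lie in $K$. If one starts outside $K$, its first vertex has type 2 and its distant vertices have type 1. It therefore contains a vertex $x$ of type 2 with a neighbour of type 1. Such a *midpoint* satisfies
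$$\mathbb P\big(S_x(a+1)\to K\ \text{ and }\ S_x(a+1)\to T\setminus K\big)\ge1-2\delta. \tag{3.1}$$

*Exploration.* Start with $K=B_R^c$, and repeat the following step while $|K\cap T|<t$.

1. By a fixed rule, choose $k$ previously unused half-lines that start outside $K$, and a midpoint on each.
2. Reveal $\sigma$ at these midpoints. Fail if all values are $0$. Otherwise let $x$ be the first with $\sigma_x=1$.
3. Reveal the set $K^*$ of vertices reachable from $S_x(a+1)$ in $\Gamma_{U(K)}$. If it meets both $K$ and $T\setminus K$, replace $K$ by $K\cup K^*$. Otherwise fail.

Each success increases $|K\cap T|$, so there are at most $t$ steps. Enough half-lines are always available, since $p(A)\ge(k+1)t$. Each $K^*$ is connected in $\omega_A^\varepsilon$. Hence every vertex of $K$ is joined to $B_R^c$ in $\omega^\varepsilon_A$.

Fix a possible history of successful steps, ending with the set $K$. The event that this history occurs is determined by $\sigma$ on the used half-lines, by $\xi$ on $K$, and by the edges of $\omega$ meeting $K$. So it is independent of $\Gamma_{U(K)}$ and of the unused $\sigma_x$.

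By (3.1), the next step succeeds with conditional probability at least $1-3\delta$. Thus, with probability at least $e^{-\beta t}$, at least $t$ vertices of $T$ are joined to $B_R^c$. Let $R\to\infty$. ∎

**Proposition 3.2.** *Assume (Ex) and let $\varepsilon>0$. There are $C,c>0$ such that, for every finite $S$, the set $\mathcal C$ of vertices joined to $S$ in $\omega^\varepsilon$ satisfies*
$$\mathbb P(|\mathcal C|<\infty,\ p(\mathcal C)\ge n)\le Ce^{-cn}.$$

*Proof.* Write $\omega^\varepsilon=\psi\cup\zeta$, where $\psi=\omega^{\varepsilon/2}$ and $\zeta$ is an independent Bernoulli percolation. Let $\mathcal K$ be the union of the infinite clusters of $\psi$. We claim that for some $\beta>0$,
$$\mathbb P\big(|\mathcal C|<\infty,\ |\mathcal K\cap\mathcal C^{+3b}|\ge t\big)\le Ce^{-2\beta t}. \tag{3.2}$$

Condition on $\psi$ and fix a residue class modulo $(6b+1)\mathbb Z^d$. The boxes $B_{3b}(y)$, for $y\in\mathcal K$ in this class, are disjoint. Explore $\mathcal C$ one vertex at a time. On first processing a vertex of one of these boxes, begin by revealing all $\zeta$-edges inside that box. None has been revealed before, so with a fixed positive probability all are open, and then $\mathcal C$ is infinite.

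On the event in (3.2), for some class at least $t/(6b+1)^d$ such trials are made and all fail. A union bound over the classes proves (3.2).

For finite $A$, the event $\{\mathcal C=A\}$ is determined by the edges meeting $A$. It is therefore independent of $\omega_A^{\varepsilon/2}$, which is contained in $\psi$. Take $c$ from Lemma 3.1 and $t=\lfloor cn\rfloor$. Summing over $A$ with $p(A)\ge n$, the left side of (3.2) is at least $e^{-\beta t}\,\mathbb P(|\mathcal C|<\infty,\ p(\mathcal C)\ge n)$. ∎

This proves Theorem 1(a). Indeed, $p(A)\ge|A|^{(d-1)/d}$ by the Loomis–Whitney inequality, and $p(A)\ge\operatorname{diam}(A)/b$ when $A$ is a cluster.

## 4. Local uniqueness

In this section $\psi$ is any $b$-dependent percolation process with
$$\mathbb P(B_n\not\leftrightarrow\infty\text{ in }\psi)\le Ce^{-cn}. \tag{4.1}$$

**Lemma 4.1.** *Let $\varepsilon,\eta>0$. For all large $h$ and all $u,v$ at distance at most $3h$,*
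$$\mathbb P\big(u\leftrightarrow v\text{ in }\psi^\varepsilon|_{B_{10h}(u)}\big)\ge e^{-\eta h}.$$

*Proof.* Obtain $\chi$ from $\psi$ by adding each edge of length at most $b$ independently with a small probability. By splitting, we may assume the ends of each added edge are joined in $\zeta_{\varepsilon/2}$ within distance $b$. The process $\chi$ is stationary and insertion tolerant, so its infinite cluster is unique [BK, GKN].

Fix $\delta>0$. Choose $m$ with $\mathbb P(B_m\leftrightarrow\infty)\ge1-\delta/3$, then an integer $k\ge d|B_m|/\delta$. By uniqueness there is $k'$ such that, for each $i$, the boxes $B_m$ and $B_m(ke_i)$ are joined in $\chi|_{B_{k'}}$ with probability at least $1-\delta$.

Walk monotonically from $u$ to within distance $k$ of $v$, in at most $3dh/k$ steps $\pm ke_i$. By Markov's inequality, with probability at least $1/2$ the corresponding translated connection fails for at most a fraction $2\delta$ of the steps.

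In that case, use a second copy of $\zeta_{\varepsilon/2}$ to open the $m$-boxes around the points of the walk, the straight segments of the failed steps, and a final path to $v$. This takes at most $9d\delta h+C_\delta$ edges and joins $u$ to $v$. The probability is thus at least $\frac12(\varepsilon/2)^{9d\delta h+C_\delta}$. Take $\delta$ small. ∎

**Proposition 4.2.** *Under (4.1), $\mathbb P(\mathcal U_n(\psi,\psi^\varepsilon))\to1$ for every $\varepsilon>0$.*

*Proof.* Condition 1 follows from (4.1). Let $\mathcal K$ be the set of vertices of $B_{4n}$ joined in $\psi$ to $B_{4n}^c$, and call the components of $\psi|_{\mathcal K}$ *pieces*. Each piece reaches $B_{4n-b}^c$. Let $h=\lceil C_1\log n\rceil$ with $C_1$ large. By (4.1), $B_{3n}\subset\mathcal K^{+h}$ with probability tending to $1$.

Condition on such a $\mathcal K$ and on $\psi|_{\mathcal K}$. This involves only edges meeting $\mathcal K\cup B_{4n}^c$. So on $F=B_{3n}\setminus\mathcal K^{+b}$ we may write $\psi|_F=\tilde\psi|_F$, where $\tilde\psi$ has the unconditioned law of $\psi$.

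Put $r_j=3n-j\lfloor\sqrt n\rfloor$ for $0\le j\le J=\lceil\log_2|B_{4n}|\rceil$. For large $n$ we have $r_J\ge2n$. Group the pieces into *$j$-classes*, according to connection by the edges of $\psi|_{\mathcal K}$ together with the edges of $\psi|_F\cup\zeta_\varepsilon$ inside $B_{3n}\setminus B_{r_j}$. Let $k_j$ be the number of $j$-classes meeting $B_{r_j}$.

Condition on the $j$-classes, and suppose at least two meet $B_{r_{j+1}}$. Let $K$ be one of them and put $L=\mathcal K\setminus K$. Take at least $c\sqrt n/h$ spheres $\{\|x\|_\infty=s\}$ with $r_{j+1}<s<r_j$, whose radii are at least $30h$ from each other and from $r_j$ and $r_{j+1}$.

Each sphere is connected, is covered by $K^{+h}\cup L^{+h}$, and meets both sets. So within distance $h$ of it there are $u\in K$ and $v\in L$ at distance at most $3h$.

Suppose a path of $\tilde\psi\cup\zeta_{\varepsilon/2}$ joins $u$ to $v$ in $B_{10h}(u)$. Let $y$ be its first vertex in $L^{+b}$, and $x$ its last vertex in $K^{+b}$ up to $y$. The vertices strictly between $x$ and $y$ lie in $F$, where $\tilde\psi$ agrees with $\psi$. So opening at most $4bd$ further nearest-neighbour edges, with a second copy of $\zeta_{\varepsilon/2}$, joins $K$ to $L$ by edges of $\psi|_F\cup\zeta_\varepsilon$ inside $B_{11h}(u)$.

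By Lemma 4.1 with $\eta$ small, this trial succeeds with probability at least $n^{-1/4}$. The boxes $B_{11h}(u)$ are at distance more than $b$ from each other and from $B_{r_j}^c$. Hence the trials are independent of each other and of the conditioning. All fail with probability at most $\exp(-n^{1/5})$.

A union bound over classes and over $j$ shows that, with probability tending to $1$, every such $K$ merges at step $j+1$ with another $j$-class meeting $B_{r_j}$. Then $k_{j+1}\le\max(1,k_j/2)$ for all $j<J$. Since $k_0\le|B_{4n}|$, we get $k_J\le1$, which gives condition 2. ∎

Taking $\psi=\omega^\varepsilon$ proves Theorem 1(b).

**Gluing.** Call $z\in\mathbb Z^2\times\{0\}^{d-2}$ *good* if $\mathcal U_n(\psi,\psi')$ translated by $nz$ holds. For good $z$, choose $x_z\in B_n(nz)$ as in condition 1. If $z,z'$ are adjacent and good, condition 2 joins $x_z$ to $x_{z'}$ in $\psi'|_{B_{5n}(nz)}$.

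If $(\psi,\psi')$ is finitely dependent, the good sites have a range of dependence bounded uniformly in $n$. When $\mathbb P(\mathcal U_n)\to1$, they dominate Bernoulli site percolation of density tending to $1$ [LSS]. So $\psi'$ percolates in a slab. For $d=2$, it also crosses large rectangles of fixed shape with probability tending to $1$. Applied to $(\omega^{\varepsilon/2},\omega^\varepsilon)$, this proves Theorem 1(c).

## 5. Finitely dependent Cox processes

If the environment is unbounded, $\omega_\lambda$ need not be deletion tolerant. We verify (Ex) directly.

**Lemma 5.1.** *Let $Z$ be a Cox process whose directing measure $M$ is locally finite, $\mathbb Z^d$-stationary and finitely dependent. If $\omega=\omega(Z)$ percolates, it satisfies (Ex) for a suitable $b$.*

*Proof.* Choose $b_0$ bounding the edge lengths, such that the restrictions of $(M,Z)$ to sets of cells at distance more than $b_0$ are independent. Put $b=4b_0$. Let $M_v$ be the mass of the cells indexed by $B_{b_0}(v)$.

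Suppose $m\ge10b$ and $\mathbb E\,\mathrm{Ex}_m(V)\le a$. Let $S=B_{\lfloor m/2\rfloor}$. Let $\partial$ be the set of $v\in V$ within distance $b_0$ of $V^c$ that are joined to $S$ in $\omega|_V$. By Markov's inequality, $\mathbb P(|\partial|>4a)\le1/4$.

For $v$ within distance $b_0$ of $V^c$, let $F_v$ be the event that $S$ is joined to $B_{3b_0}(v)$ inside $V\setminus B_{2b_0}(v)$. Then:

- $v\in\partial$ implies $F_v$;
- $F_v$ is independent of $M_v$;
- $\sum_v1_{F_v}\le|B_{3b_0}|\,\mathrm{Ex}_m(V)$.

Hence, for a suitable $h=h(a)$,
$$\mathbb P(\exists v\in\partial:M_v>h)\le|B_{3b_0}|\,a\,\mathbb P(M_0>h)\le1/4 .$$
Condition on $M$ and on the points in the cells of $V$. Outside the two exceptional events, all cells of $\partial^{+b_0}\setminus V$ are empty with probability at least $e^{-4ah}$. Thus $\mathbb P(S\not\leftrightarrow\infty)\ge\frac12e^{-4ah}$. For fixed $a$ this is impossible when $m$ is large. ∎

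*Proof of Theorem 2(a) in class (I).* Let $\lambda<\lambda'$. Reveal the cells one by one. Sprinklability shows that, given $X^\lambda$, the cells occupied by $X^{\lambda'}$ dominate i.i.d. sites of positive density. Split each site variable among its $2d$ edges. This gives a coupling with $\omega_\lambda^\varepsilon\subset\omega_{\lambda'}$ for some $\varepsilon>0$.

Now take $\lambda_c<\lambda_0<\lambda$. Lemma 5.1 and Proposition 3.2 apply to $\omega_{\lambda_0}$. By the coupling for $(\lambda_0,\lambda)$, the process $\omega_\lambda$ satisfies (4.1). Proposition 4.2 and the coupling for $(\lambda,\lambda')$ finish the proof. ∎

**The examples are sprinklable.** If $\Lambda(Q_0)\ge c$, simply condition on $\Lambda$.

For a shot-noise field, $X^{\lambda'}$ is a Poisson cluster process. The clusters consisting of a single point, with that point not in $X^\lambda$, form a homogeneous Poisson process independent of all other clusters. This gives the bound.

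Finally let $\Lambda=(\lambda_11_\Xi+\lambda_21_{\Xi^c})\,dx$ for a Boolean model $\Xi$, with exactly one $\lambda_i$ zero. If $\lambda_1=0$, delete the balls meeting $Q_0$. If $\lambda_2=0$ and no ball is centred in $Q_0$, add one with uniform centre there. The resulting $\Lambda^*$ satisfies $\Lambda^*\ge\Lambda$, $(\Lambda^*-\Lambda)(\mathbb R^d)\le C$ and $\Lambda^*(Q_0)\ge c$, and its law has bounded density with respect to that of $\Lambda$.

The extra mass produces no points with probability at least $e^{-\lambda'C}$. So for every event $F$ determined by $X^\lambda$ and $X^{\lambda'}\setminus Q_0$,
$$\mathbb P_{\Lambda^*}(F,\ X^{\lambda'}\cap Q_0\ne\emptyset)\ge c'\,\mathbb P_\Lambda(F).$$
Averaging over the environment gives the bound.

## 6. Street systems

Now $d=2$, $r=4$, and $\Lambda$ is the Voronoi or Delaunay length measure of a Poisson process $Y$. Write $D(x,s)$ for open disks and $\mathcal A_x(s,t)=\{u:s\le|u-x|<t\}$. Scales $R$ and $L$ are always large.

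### 6.1 Geometry

An open disk is *empty* if it contains no point of $Y$. Let $\rho(u)$ be the supremum of the radii of empty disks whose closure contains $u$. Such a disk stays empty when shrunk towards $u$.

These disks determine whether $u$ lies on a street. In the Voronoi case, $u$ must be the centre of one with two points of $Y$ on its boundary. In the Delaunay case, $u$ must lie on a chord of one that joins two points of $Y$.

Define $\Lambda_L$ by restricting $\Lambda$ to $\{\rho\le L\}$, and then erasing each cell whose remaining mass exceeds $L^3$. On a cell, $\Lambda_L$ depends only on $Y$ within distance $3L$ of that cell.

Call $Y$ *$R$-regular in $W$* if:

- $W$ contains no empty disk of radius $R$;
- $|Y\cap W|\le R^{9/4}$;
- any union of at most $R^{7/4}$ cells contains at most $R^2/\sqrt{\log R}$ points of $Y\cap W$.

For $x\in\mathbb Z^2$, let $G_R=G_R(x)$ be $R$-regularity in $D(x,100R)$. Let $H_R=H_R(x)$ be $2R$-regularity in $\mathcal A_x(100R,200R)$. These two events are independent, and $G_{2R}\subset H_R$. Moreover,
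$$\mathbb P(G_R^c)\le e^{-cR^2}. \tag{6.1}$$
This is immediate for the first two conditions. For the third, there are $\exp(O(R^{7/4}\log R))$ unions, and each fails with probability at most $\exp(-cR^2\sqrt{\log R})$ by the Poisson tail bound.

On $G_R(x)$ we have $\rho\le R$ on $Q_x$, and by planarity at most $3R^{9/4}$ street segments meet $Q_x$. Hence
$$\text{on }G_R(x):\qquad \Lambda(Q_x)\le R^3\quad\text{and}\quad\Lambda_R=\Lambda\text{ on }Q_x. \tag{6.2}$$

**Lemma 6.1.** *On $H_R(x)$:*

*(i) Outside $D(x,107R)$, the measures $\Lambda$ and $\Lambda_L$, for every $L$, are functions of $Y'=Y\setminus D(x,100R)$.*

*(ii) Some ring $\mathcal A_x(s,s+r)\subset\mathcal A_x(110R,120R)$ has $\Lambda$-mass at most $CR^2/\sqrt{\log R}$.*

*(iii) Some simple street circuit in $\mathcal A_x(130R,190R)$ surrounds $x$ and has length at most $CR$.*

*Proof.* By regularity, $\rho\le2R$ on $\mathcal A_x(106R,194R)$, both for $Y$ and for $Y'$.

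(i) The closure of a $Y'$-empty disk cannot meet both $D(x,100R)$ and $D(x,106R)^c$. It would have radius above $2R$ and meet the circle of radius $106R$. So $Y$ and $Y'$ have the same empty disks, with the same boundary points, at every $u\notin D(x,106R)$.

(ii) The streets meeting $\mathcal A_x(110R,120R)$ have total length at most $10\sum_y\rho(y)$, summed over $y\in Y\cap\mathcal A_x(106R,124R)$. Indeed, the Voronoi cell of $y$ is convex and lies within distance $\rho(y)$ of $y$, so its perimeter is at most $2\pi\rho(y)$. A Delaunay edge $yy'$ has length at most $2\min(\rho(y),\rho(y'))$, and a planar graph can be oriented with out-degrees at most $5$.

The points with $\rho(y)\le\sqrt R$ contribute $O(R^{11/4})$.

Any other point lies on the boundary of an empty disk of radius $\sqrt R$. It is therefore the apex of an empty sector of radius $\sqrt R$ and half-angle $\pi/8$, about one of eight fixed directions. Within a square of side $\sqrt R/2$, the points with a given direction lie on a Lipschitz graph, since none lies in the sector of another. So they occupy $O(\sqrt R)$ cells.

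Altogether these points occupy $O(R^{3/2})$ cells, so by regularity there are $O(R^2/\sqrt{\log R})$ of them. The total length is thus $O(R^3/\sqrt{\log R})$. Average over $cR$ disjoint rings.

(iii) *Delaunay case.* Place $O(1)$ points around the circle of radius $160R$, with spacing at most $R$, and choose a point of $Y$ within $2R$ of each. Any two points of a planar Delaunay triangulation are joined by a path at most $2.42$ times their distance [KG]. So consecutive chosen points are joined by paths of length at most $13R$. Their concatenation lies in the required annulus and winds around $x$. It contains the required circuit.

*Voronoi case.* For $t\in[150R,170R]$, let $\Sigma_t$ be the boundary of the union of the Voronoi cells whose nuclei satisfy $|y-x|\le t$. It separates the circles of radii $140R$ and $180R$.

Let $e\subset\Sigma_t$ be an edge with nuclei $y,y'$. For $u\in e$, the empty disk centred at $u$ through $y$ and $y'$ has closure meeting the circle of radius $t$. Its radius is thus at most $2R$. So $e$, $y$ and $y'$ lie within $4R$ of that circle.

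The two triangles spanned by $e$ with $y$ and with $y'$ have total area $|e||y-y'|/2$. These triangles have disjoint interiors for different edges. Therefore
$$\int_{150R}^{170R}\operatorname{length}(\Sigma_t)\,dt\le\sum_e|e|\,|y-y'|\le CR^2 .$$
Some $\Sigma_t$ has length at most $CR$, and it contains the required circuit. ∎

### 6.2 A pivotal estimate

Let $A,B\subset\mathbb R^2$ be connected sets and let $\Omega\subset\mathbb R^2$. Let $E$ be the event that some Gilbert path with vertices in $\Omega$ starts at distance less than $r$ from $A$ and ends at distance less than $r$ from $B$. For a Cox process $Z$, put
$$\mathrm{Piv}(u)=\{Z\notin E,\ Z\cup\{u\}\in E\},\qquad I_x=\bigcup_{u\in Q_x}\mathrm{Piv}(u),\qquad \mathcal P_\nu(D)=\mathbb E\int_D1_{\mathrm{Piv}(u)}\,\nu(du).$$
A disk is *admissible* if it lies in $\Omega$, contains neither $A$ nor $B$, and does not meet both.

**Lemma 6.2.** *Let $Z$ be directed by $M=a\Lambda+a'\Lambda_L+\eta\,\mathrm{Leb}|_O$, where $a,a'\ge0$, $a+a'\le\bar\lambda$, $0\le\eta\le1$ and $O$ is deterministic. Let $\nu\in\{\Lambda,\mathrm{Leb}\}$ satisfy $M\ge\kappa\nu$ with $\kappa>0$. If $R\ge R_0$ and $D=D(x,200R)$ is admissible, then*
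$$\mathbb P(I_x\cap H_R)\le C_R\,\mathcal P_\nu(D),\qquad \mathbb P(I_x\cap H_R\cap G_R^c)\le e^{-cR^2}\mathcal P_\nu(D).$$
*The constants $R_0$, $c$ and $C_R$ depend only on $\bar\lambda$, $\kappa$ and the intensity of $Y$.*

*Proof.* On $H_R$, choose the ring of Lemma 6.1(ii) as a function of $Y'$. Let $Z_{\rm out}=Z\setminus D(x,s+r)$. Let $J$ be the event that:

- $H_R$ holds and $Z_{\rm out}\notin E$;
- each of $A$ and $B$ either meets $D(x,125R)$, or is joined by a path of $Z_{\rm out}\cap\Omega$ to a point in that disk.

Following a path through a pivotal point from each of its ends shows that $I_x\cap H_R\subset J$. By Lemma 6.1(i), $J$ is independent of $G_R$. In view of (6.1), it suffices to prove
$$\mathbb P(J)\le\exp\big(CR^2/\sqrt{\log R}\big)\,\mathcal P_\nu(D). \tag{6.3}$$

Let $J'$ be the event that $J$ holds and the ring contains no point of $Z$. Then $\mathbb P(J')\ge\exp(-CR^2/\sqrt{\log R})\,\mathbb P(J)$. On $J'$ we have $Z\notin E$: one of $A,B$ avoids $D$, and a path from it cannot cross the empty ring.

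Let $\Sigma$ be the circuit of Lemma 6.1(iii) if $\nu=\Lambda$, and the circle of radius $160R$ about $x$ if $\nu=\mathrm{Leb}$. Cut $\Sigma$ into $k\le CR$ disjoint arcs with lengths in $[1/2,1]$. If $\nu=\Lambda$, let $S_1,\dots,S_k$ be these arcs. Otherwise let them be the disks of radius $1/8$ about the midpoints of the arcs. The $S_i$ are disjoint and $\nu(S_i)\ge c$.

Let $T_i$ add a point with law $\nu|_{S_i}/\nu(S_i)$ if $S_i$ contains no point, and do nothing otherwise. After all the $T_i$ are applied, the points in $\bigcup S_i$ form a connected set that comes within distance $1$ of every point of $\Sigma$.

On $J$, the union of $A$ with its polygonal path is connected and meets both $D(x,125R)$ and $D^c$. So it meets $\Sigma$, and $A$ is joined to the points in $\bigcup S_i$. The same holds for $B$. Thus on $J'$ we have $Z\notin E$ and $T_k\cdots T_1Z\in E$.

Given $Y$, each $T_i$ changes the law of the points in $S_i$ by a density at most $1+1/(\kappa\nu(S_i))\le C$. Consider the first $j$ at which applying $T_j$ makes $E$ occur. This gives
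$$\mathbb P(J'\mid Y)\le C^k\sum_j\nu(S_j)^{-1}\int_{S_j}\mathbb P(\mathrm{Piv}(u)\mid Y)\,\nu(du).$$
Taking expectations proves (6.3). ∎

### 6.3 Comparison with a finitely dependent model

Write $\mathbb P_M$ for the law of the Cox process directed by $M$. We use two instances of $E$.

- For $n\ge2m$, the event $E_{m,n}$ has $A=D(0,m)$, $B=D(0,n)^c$ and $\Omega=\mathbb R^2$.
- For fixed $\theta\ge1$, the event $\mathrm{Cr}_n(w)$ has $A=\{u_1=0\}$, $B=\{u_1=\theta n\}$ and $\Omega=\{|u_2|\le w\}$.

**Proposition 6.3.** *(a) For all $\lambda>0$ and $\eta\in(0,1]$ there is $L$ such that*
$$\mathbb P_{\lambda\Lambda}(E_{m,n})\le\mathbb P_{\lambda\Lambda_L+\eta\mathrm{Leb}}(E_{m,n})+Ce^{-cm^2}.$$
*(b) For all $0<\lambda<\lambda'$ there is $\eta\in(0,1]$ such that*
$$\mathbb P_{\lambda\Lambda+\eta\mathrm{Leb}}(E_{m,n})\le\mathbb P_{\lambda'\Lambda}(E_{m,n})+Ce^{-cm^2},$$
$$\mathbb P_{\lambda\Lambda+\eta\mathrm{Leb}}(\mathrm{Cr}_n(n))\le\mathbb P_{\lambda'\Lambda}(\mathrm{Cr}_n(2n))+Ce^{-cn^2}.$$

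*Proof.* These events depend on bounded regions. For a linear path $M_t$, the Poisson Russo formula [LP, Chapter 19], applied given $Y$, yields
$$\tfrac{d}{dt}\mathbb P_{M_t}(E)=\mathbb E\int1_{\mathrm{Piv}(u)}\,\dot M_t(du).$$

For $E_{m,n}$, a disk $D(x,200R)$ that is not admissible meets $D(0,m)$ and has $R\ge m/400$. There are $O(R^2)$ such $x$ for each $R$. We bound their contribution below by (6.1), and it totals at most $Ce^{-cm^2}$. For admissible disks we use Lemma 6.2, noting that each point lies in $O(R^2)$ of them.

(a) Take $M_t=(1-t)\lambda\Lambda+t\lambda\Lambda_L+\frac{1+t}2\eta\,\mathrm{Leb}$ and $\nu=\mathrm{Leb}$. The derivative is
$$\tfrac\eta2\mathcal P_{\rm Leb}(\mathbb R^2)-\lambda\,\mathbb E\int1_{\mathrm{Piv}(u)}\,(\Lambda-\Lambda_L)(du).$$
If $\Lambda\ne\Lambda_L$ on $Q_x$, then $G_L(x)$ fails by (6.2). So $G_R^c\cap G_{2R}$ holds for some $R=2^kL$, $k\ge0$. On that event $H_R$ holds and $\Lambda(Q_x)\le8R^3$. The last expectation is therefore at most
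$$\sum_{R=2^kL}CR^5e^{-cR^2}\,\mathcal P_{\rm Leb}(\mathbb R^2)+Ce^{-cm^2}.$$
The constants do not depend on $L$. For large $L$ the derivative is thus at least $-Ce^{-cm^2}$. Integrate over $t\in[0,1]$.

(b) Take $M_t=(\lambda+t(\lambda'-\lambda))\Lambda+(1-t)\eta\,\mathrm{Leb}|_O$ and $\nu=\Lambda$, first with $O=\mathbb R^2$. The derivative is at least
$$(\lambda'-\lambda)\mathcal P_\Lambda(\mathbb R^2)-\eta\sum_{x:\,Q_x\cap O\ne\emptyset}\mathbb P(I_x).$$
We have
$$\mathbb P(I_x)\le\mathbb P(I_x\cap H_{R_0})+\sum_{R=2^kR_0}\mathbb P(I_x\cap H_R\cap G_R^c).$$
So the sum over $x$ is at most $C\mathcal P_\Lambda(\mathbb R^2)+Ce^{-cm^2}$, with $C$ independent of $\eta$. Choose $\eta\le(\lambda'-\lambda)/C$.

For crossings, take $E=\mathrm{Cr}_n(2n)$ and $O=\{|u_2|\le n\}$. Then $\mathbb P_{M_0}(E)\ge\mathbb P_{\lambda\Lambda+\eta\mathrm{Leb}}(\mathrm{Cr}_n(n))$. Only $O(n^2)$ cells meeting $O$ can contain a pivotal point, and their disks are admissible for $R\le n/500$. The same argument applies, with error $Ce^{-cn^2}$. ∎

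### 6.4 Proof of Theorem 2 in class (II)

*Supercritical side.* Let $\lambda_c<\lambda<\lambda'$. Take $\eta$ from Proposition 6.3(b), then $L$ from part (a) with $\eta/3$. Let $n\to\infty$ and then $m\to\infty$ in (a). This shows that the Cox process directed by the finitely dependent measure $\lambda\Lambda_L+\frac\eta3\mathrm{Leb}$ percolates.

Adding an independent Poisson process dominates adding some $\zeta_\varepsilon$. Add one of intensity $\eta/3$: by Lemma 5.1 and Proposition 3.2, (4.1) holds. Add another: by Proposition 4.2 and gluing,
$$\mathbb P_{\lambda\Lambda_L+\eta\mathrm{Leb}}(\mathrm{Cr}_n(n))\to1\qquad\text{for every }\theta .$$
Since $\Lambda_L\le\Lambda$, Proposition 6.3(b) gives $\mathbb P_{\lambda'\Lambda}(\mathrm{Cr}_n(2n))\to1$. As $\lambda'>\lambda_c$ is arbitrary and $\Lambda$ is isotropic, this proves the crossing statement.

If two Gilbert edges cross, an endpoint of one is adjacent to an endpoint of the other. So four rectangle crossings produce a connected circuit in $B_{3.5n}\setminus B_{2.5n}$ that joins all paths from $B_{2n}$ to $B_{4n}^c$. A fifth crossing gives condition 1. Hence $\mathbb P(\mathcal U_n(\omega_\lambda,\omega_\lambda))\to1$ for every $\lambda>\lambda_c$, which implies (a).

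*Subcritical side.* We use the following case of the main theorem of [HJM]. Let $M$ be a finite-range factor of an i.i.d. field on a cubic lattice, with uniformly bounded local mass and $M\ge\eta\,\mathrm{Leb}$. The lower bound makes their coverage and connectedness conditions automatic. Then, for every $s$ below the critical value of the family $(sM)$, the probability of joining a fixed box to distance $n$ decays exponentially.

Let $\lambda_0<\lambda<\lambda'<\lambda_c$, and take $\eta$ from Proposition 6.3(b). Letting $n\to\infty$ and then $m\to\infty$ there shows that $\lambda\Lambda+\eta\,\mathrm{Leb}$ does not percolate.

Put $s=\lambda_0/\lambda<1$ and take $L$ from Proposition 6.3(a) for $(\lambda_0,s\eta)$. The measure $M=\lambda\Lambda_L+\eta\,\mathrm{Leb}$ does not percolate, so $sM$ is strictly subcritical. Thus
$$\mathbb P_{\lambda_0\Lambda}(E_{m,2m})\le\mathbb P_{sM}(E_{m,2m})+Ce^{-cm^2}\le Ce^{-cm}.\qquad∎$$

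## 7. Interference: proof of Theorem 3

The SINR graph is a subgraph of the Gilbert graph of radius $r=r_B$, which gives the second assertion. For the first, fix $\lambda_c<\lambda<\lambda'$ and write $X=X^{\lambda'}$. We identify a box with the union of its cells, and $X(B)$ is the number of points in $B$.

**Two estimates.** First, events determined by $(X^\lambda,X)$ in $B_{30s}(z)$ and in $B_{30s}(z')$, with $\|z-z'\|_\infty\ge100s$, have covariance at most $Ce^{-cs}$. This is trivial in class (I). In class (II), replace $\Lambda$ by $\Lambda_s$ and use (6.1) and (6.2).

Second, for some $K<\infty$,
$$\sum_k\mathbb P\big(X(B_{10^k})>K10^{kd}\big)<\infty. \tag{7.1}$$
In class (I), let $W=X(Q_0)$ and $N=10^{kd}$. Truncate the cell counts at $N$ and apply Chebyshev's inequality. For large $K$, the $k$-th term is at most
$$CN\,\mathbb P(W>N)+CN^{-1}\mathbb E[W^2;W\le N].$$
This is summable because $\mathbb EW<\infty$.

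In class (II), put $s=10^k$. Replacing $\Lambda$ by $\Lambda_{\sqrt s}$ in $B_s$ costs probability at most $Cs^2e^{-cs}$. Cell counts have finite second moments by (6.1) and (6.2), so the new total count has variance $O(s^3)$. The $k$-th term is thus $O(1/s)$.

**Loud and closed sites.** Let $n$ be a large power of $10$, and identify $\mathbb Z^2$ with $\mathbb Z^2\times\{0\}^{d-2}$. For $k\ge0$, call $z\in\mathbb Z^2$ *$k$-loud* if
$$X\big(B_{8\cdot10^kn}(nz)\big)>K(10^{k+4}n)^d.$$
Let $\eta_k$ be the probability that some $z$ with $\|z\|_\infty\le10^{k+3}$ is $k$-loud. By (7.1), $\sum_k\eta_k$ is finite and tends to $0$ as $n\to\infty$.

Suppose $z$ is not $k$-loud for any $k$. Then at any location in $B_{5n}(nz)$, the points outside $B_{8n}(nz)$ cause interference at most
$$\mathcal I_n=\sum_{k\ge1}K(10^{k+4}n)^d\,\ell(10^{k-1}n).$$
This is finite because $\ell$ is monotone and integrable at infinity.

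Call $z$ *open* if $\mathcal U_n(\omega_\lambda,\omega_{\lambda'})$ translated by $nz$ holds, and all distinct $x,y\in X\cap B_{5n}(nz)$ with $|x-y|<r$ satisfy
$$\ell(|x-y|)>\tau\Big(N_0+\gamma\mathcal I_n+\gamma\sum_{w\in X\cap B_{8n}(nz)\setminus\{x,y\}}\ell(|w-y|)\Big). \tag{7.2}$$
Otherwise call $z$ *closed*. There are finitely many such pairs, and each has $\ell(|x-y|)>\tau N_0$. So for fixed $n$, (7.2) holds with probability tending to $1$ as $\gamma\to0$. By Theorem 2(a), $\mathbb P(z\text{ closed})$ is as small as we like, on choosing first $n$ large and then $\gamma$ small.

Call $z$ *$k$-bad* if it is closed or $j$-loud for some $j\le k$. Call it *bad* if it is $k$-bad for some $k$. If $z$ is not bad, every Gilbert edge in $B_{5n}(nz)$ is an SINR edge. By gluing, an infinite nearest-neighbour path of sites that are not bad yields an infinite SINR cluster.

**Renormalization.** Let $F_k(z)$ be the event that a $*$-path of $k$-bad sites (diagonal steps allowed) leads from within distance $10^{k+1}$ of $z$ to distance $2\cdot10^{k+1}$. It is determined by the points in $B_{30\cdot10^kn}(nz)$. Put $p_k=\mathbb P(F_k(0))$.

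Suppose $F_{k+1}(0)$ occurs and no site on its path is $(k+1)$-loud. Then $F_k(z)\cap F_k(z')$ occurs for some $z,z'\in10^{k+1}\mathbb Z^2$ of norms $10^{k+2}$ and $2\cdot10^{k+2}$. So, for an absolute constant $C_0$,
$$p_{k+1}\le C_0p_k^2+\epsilon_k,\qquad \epsilon_k=Ce^{-c10^kn}+\eta_{k+1}.$$
Choose $n$ and then $\gamma>0$ so that $p_0\le1/(2C_0)$ and $\epsilon_k\le1/(4C_0)$ for all $k$. By induction, $p_k\le1/(2C_0)$ and $p_{k+1}\le p_k/2+\epsilon_k$. Hence $\sum_kp_k<\infty$.

By the Borel–Cantelli lemma, almost surely the following hold for all large $k$:

- no site of norm at most $10^{k+3}$ is $k$-loud;
- $F_k(z)$ fails for all $z\in10^{k+1}\mathbb Z^2$ of norm at most $10^{k+3}$.

For large $k$, every bad site of norm at most $10^{k+3}$ is then $k$-bad. A bad $*$-circuit around the origin, with maximal norm in $(10^{k+2},10^{k+3}]$, would force one of the excluded events $F_k(z)$. So no bad $*$-circuit surrounds a sufficiently large box.

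By planar duality, there is an infinite nearest-neighbour path of sites that are not bad. Hence the SINR graph on $X^{\lambda'}$ percolates almost surely for this $\gamma$, and by monotonicity for all smaller $\gamma$. ∎
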